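\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\widetilde{\mathcal M}}
\newcommand{\K}{\mathcal K}
\newcommand{\Var}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\HG}{H^1_{\Gamma,*}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

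\title[Minimality and formation of boundary bubbles]{\sc Minimality and formation of boundary bubbles for Teichm\"uller harmonic map flow from cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Teichm\"uller harmonic map flow from cylinders deforms every initial surface spanning two disjoint $C^3$ Jordan curves in $\R^n$ into a minimal cylinder or a pair of minimal discs, along a sequence of times and without loss of energy. Rupflin and Schrecker obtained minimality of the limit for curves satisfying a separation condition and for a flow in which the motion of the three-point condition is slowed down. We remove both hypotheses, by means of a compactness theorem that is uniform in the position of the three points. We also show that boundary bubbles really form: for every coupling of the flow, they occur for a pair of round circles in $\R^3$.
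\end{abstract}

\maketitle

\section{Introduction and results}

Fix disjoint $C^3$ Jordan curves $\Gamma^\pm\subset\R^n$, $n\ge3$, and write $C_0=[-1,1]\times S^1$. Teichm\"uller harmonic map flow from cylinders was defined by Rupflin \cite{R}, following her work with Topping \cite{RT} on closed surfaces. It moves a map $u:C_0\to\R^n$ spanning $\Gamma^\pm$, together with a metric $g$ on $C_0$, so as to decrease
$$E(u,g)=\frac12\int_{C_0}|du|_g^2\,dv_g .$$
Its purpose is to produce a solution of the Douglas-Plateau problem, that is, a minimal cylinder or two minimal discs bounded by $\Gamma^\pm$. Throughout, \emph{minimal} means harmonic and weakly conformal, so branch points are allowed.

By \cite{R}, global weak solutions exist for all initial data, and they achieve this aim if the three-point condition built into the flow does not degenerate. If it does degenerate, then Rupflin and Schrecker \cite{RS} showed that the cylinder becomes infinitely long and that a harmonic disc bubbles off at the boundary. They proved that this \emph{boundary bubble} is minimal under two further hypotheses. The curves have to satisfy the separation condition
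\begin{equation}\label{sep}
\Gamma^\pm\cap S^\mp=\emptyset\quad\text{for every minimal disc $S^\mp$ spanning $\Gamma^\mp$},
\end{equation}
and the coupling function $\eta$ in the equation \eqref{flow} below has to satisfy
\begin{equation}\label{coupling}
\eta(r)\le C(1-r)^\gamma\quad\text{for some }\gamma>2+\sqrt2 .
\end{equation}
The first hypothesis excludes, for example, all linked curves in $\R^3$. The second excludes the original flow of \cite{R}, for which $\eta\equiv1$. We show that neither is needed.

\begin{thm}\label{thm:main}
Let $\Gamma^\pm\subset\R^n$ be any two disjoint $C^3$ Jordan curves and let $\eta$ be any smooth, positive and bounded coupling function. Then for all initial data there are times $t_i\to\infty$ along which the flow converges, without loss of energy, to a minimal cylinder or to two minimal discs spanning $\Gamma^\pm$, in the sense of Theorem \ref{thm:flow} below.
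\end{thm}

For closed domains, a decomposition into minimal surfaces without loss of energy is due to Huxol, Rupflin and Topping \cite{HRT}. More recent work on surfaces with boundary concerns free boundary conditions. Li, Liu and Zhu \cite{LLZ} analyse degenerating cylinders in that setting, and Rupflin, Struwe and Wright \cite{RSW} extend the Plateau flow of Struwe \cite{S-flow} to general domains. The flow of \cite{RSW} imposes no monotonicity on the boundary values, and its convergence theorem assumes that the metric does not degenerate and that energy does not concentrate. To our knowledge, \cite{RS} contains the strongest previous result for the problem considered here.

For the detailed statements we recall the definition of the flow from \cite{R,RS}. Numbered references to these two papers follow their arXiv versions. Fix $c>0$ and consider the hyperbolic collars $Z_\ell=[-Y_\ell,Y_\ell]\times S^1$, $\ell>0$, with
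$$g_\ell=\rho^2(ds^2+d\theta^2),\qquad \rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad Y_\ell=\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan(c\ell)\Big).$$
Let $D\subset\C$ be the open unit disc. The metric moves in the set
$$\M=\{(f_\ell\circ h_{b,\phi})^*g_\ell:\ \ell>0,\ b=(b^+,b^-)\in D^2,\ \phi=(\phi^+,\phi^-)\in\R^2\},$$
where $f_\ell:C_0\to Z_\ell$ and $h_{b,\phi}:C_0\to C_0$ are the smooth families of diffeomorphisms from \cite[Lemma 2.4 and Section 4.1.1]{R}. We identify a metric with its parameters $p=(\ell,b,\phi)$. The map $f_\ell$ preserves the angle $\theta$. On the half $C^\pm=\{(x,\theta):\pm x>0\}$ of $C_0$, the map $h_{b,\phi}$ depends only on $(b^\pm,\phi^\pm)$, and on $\{\pm1\}\times S^1$ it acts as the M\"obius transform
$$M_{b^\pm,\phi^\pm}(z)=e^{\ii\phi^\pm}\frac{z+b^\pm}{1+\overline{b^\pm}z}.$$
Pulling back by the Dehn twists $h_{0,2\pi k}$, $k\in\Z^2$, shifts $\phi$ by $2\pi k$. There is an $L^2$-orthogonal splitting $T_g\M=H\oplus\Var^+\oplus\Var^-$. Here $H$ is spanned by the pull-back of $ds^2-d\theta^2$. The space $\Var^\pm$ arises from varying $(b^\pm,\phi^\pm)$, and consists of Lie derivatives of $g$ along vector fields supported in $C^\pm$.

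To describe the maps, fix regular $C^3$ parametrisations $\al^\pm:\R/2\pi\Z\to\Gamma^\pm$ and set $\theta_j=2\pi j/3$. Let $\K$ be the set of continuous non-decreasing $\vp:\R\to\R$ for which $\vp-\id$ is $2\pi$-periodic, lies in $H^{1/2}(S^1)$ and vanishes at each $\theta_j$. Let $\HG$ be the set of $u\in H^1(C_0,\R^n)$ whose traces are $u(\pm1,\cdot)=\al^\pm\circ\vp^\pm$ with $\vp^\pm\in\K$. The tangent cone $T_u^+$ consists of the $w\in H^1(C_0,\R^n)$ with traces
$$w(\pm1,\cdot)=\lambda^\pm\,(\al^\pm)'(\vp^\pm)\,(\psi^\pm-\vp^\pm),\qquad \lambda^\pm>0,\ \psi^\pm\in\K .$$

Let $\Phi=\Phi(u,g)$ be the Hopf-differential. In a conformal coordinate $z=s+\ii\theta$ it is $q(u)\,dz^2$, where $q(u)=|u_s|^2-|u_\theta|^2-2\ii\, u_s\cdot u_\theta$. Given a smooth bounded function $\eta:[0,1)\to(0,\infty)$, set $\eta_\pm=\eta(|b^\pm|)$. The flow is
\begin{equation}\label{flow}
\pt u=\Delta_gu,\qquad \pt g=\tfrac14\big(P^H+\eta_+^2P^{\Var^+}+\eta_-^2P^{\Var^-}\big)\Rea\Phi ,
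\end{equation}
where the $P$'s are the $L^2$-orthogonal projections. Its boundary conditions are the variational inequality
\begin{equation}\label{VI}
\int_{C_0}\langle du,dw\rangle_g+\Delta_gu\cdot w\ dv_g\ge0\qquad\text{for all }w\in T_u^+
\end{equation}
and the stationarity condition
\begin{equation}\label{stat}
\int_{C_0}\tfrac14\langle\Rea\Phi,L_Xg\rangle+du(X)\cdot\Delta_gu\ dv_g=0
\end{equation}
for all smooth vector fields $X$ that are tangential to $\partial C_0$ and vanish at the six points $(\pm1,\theta_j)$. We measure the size of the gradient by
$$\DD^2=\norm{\Delta_gu}^2+\norm{P^H\Rea\Phi}^2+\sum_\pm\eta_\pm^2\norm{P^{\Var^\pm}\Rea\Phi}^2,$$
with all norms taken in $L^2(C_0,g)$.

A \emph{solution} is a pair $(u,g)$ with $u\in L^\infty([0,\infty),\HG)$, $\pt u$ locally in $L^2$ and $g:[0,\infty)\to\M$ locally Lipschitz, such that \eqref{flow}--\eqref{stat} and $E(u,g)(t)\le E(u,g)(0)$ hold for almost every $t$, and
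\begin{equation}\label{energy}
E(u,g)(t_1)-E(u,g)(t_2)\ge\frac1{16}\int_{t_1}^{t_2}\DD^2\,dt\qquad\text{for almost all }t_1<t_2 .
\end{equation}
The construction of \cite[Theorem 2.6]{R}, extended to general $\eta$ in \cite[Appendix A.1]{RS}, gives a solution for all initial data in $\HG\times\M$. (There \eqref{VI} is integrated in time, which is equivalent by separability.) We will see in Lemma \ref{lemma:unique} that the solution is unique. We write $e(t)$ for the non-increasing right-continuous representative of its energy, and $e(\infty)=\lim_{t\to\infty}e(t)$.

With each pair $(u,g)\in\HG\times\M$ we associate three objects. The first is the map $\tilde u=u\circ(f_\ell\circ h_{b,\phi})^{-1}$ on $Z_\ell$. The second is the pair of harmonic maps $U^\pm:D\to\R^n$ with $U^\pm(e^{\ii\theta})=u(\pm1,\theta)$. The third is the pair of conformal embeddings
$$\zeta^\pm:Z_\ell\to\overline D,\qquad \zeta^\pm(s,\theta)=M_{b^\pm,\phi^\pm}^{-1}\big(e^{-(Y_\ell\mp s)+\ii\theta}\big).$$
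Thus $\tilde u=U^\pm\circ\zeta^\pm$ on $\{\pm Y_\ell\}\times S^1$.

\begin{thm}\label{thm:flow}
For every solution of the flow there is a set $\BB\subset[0,\infty)$ of finite measure with the following property. Every sequence $t_i\to\infty$ with $t_i\notin\BB$ has a subsequence along which $(u_i,g_i)=(u,g)(t_i)$ behaves in one of two ways.
\begin{enumerate}
\item[(i)] We have $\ell_i\to\ell_\infty>0$ and $b_i\to b_\infty\in D^2$. After pull-back by Dehn twists, the metrics converge smoothly, and the maps converge uniformly and in $H^1(C_0)$ to a minimal cylinder spanning $\Gamma^\pm$.
\item[(ii)] We have $\ell_i\to0$, and the maps converge to two minimal discs spanning $\Gamma^\pm$ as described in Theorem \ref{thm:compact}.
\end{enumerate}
In both cases $\norm{\Phi(u_i,g_i)}_{L^1(C_0,g_i)}\to0$ and the area of the limit is $e(\infty)$.
\end{thm}

We do not claim that the limit is independent of the subsequence. The main ingredient is the following result, which makes no assumption on $(b_i,\phi_i)$.

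\begin{thm}\label{thm:compact}
Let $(u_i,g_i)\in\HG\times\M$ have bounded energy and satisfy \eqref{VI}. Suppose that
$$\norm{\Delta_{g_i}u_i}_{L^2(C_0,g_i)}\to0\qquad\text{and}\qquad\ell_i\to0 .$$
Then, along a subsequence, the maps $U_i^\pm$ converge uniformly and in $H^1(D)$ to minimal discs $U_\infty^\pm$ spanning $\Gamma^\pm$, and
\begin{equation}\label{conv}
\int_{Z_{\ell_i}}\big|\na\big(\tilde u_i-U_\infty^+\circ\zeta_i^+-U_\infty^-\circ\zeta_i^-\big)\big|^2\to0,\qquad
\sup_{Y_{\ell_i}\mp s\le\Lambda}|\tilde u_i-U_\infty^\pm\circ\zeta_i^\pm|\to0
\end{equation}
for every $\Lambda>0$. Moreover, $E(u_i,g_i)\to\Area(U_\infty^+)+\Area(U_\infty^-)$ and $\norm{\Phi(u_i,g_i)}_{L^1(C_0,g_i)}\to0$.
\end{thm}

If $|b_i^\pm|\to1$, then the three-point condition for $\tilde u_i$ degenerates and $U_\infty^\pm$ is the boundary bubble of \cite{RS}. Its Hopf-differential could a priori have four poles, three from the three-point condition and one at the point where the cylinder is attached. In \cite[Theorem 1.5]{RS} these are removed by residue estimates based on \eqref{stat}, and this requires the tension to be small compared with a power of the distances between the three points. We use \eqref{VI} instead, which enters \cite{RS} through the local $H^2$-estimates. The key observation is that \eqref{VI} passes to the discs $U^\pm$ with an error that involves only the supremum of the test function. This norm is M\"obius invariant. So the bubble satisfies the variational inequality also at the point of attachment, and the fourth pole cannot form.

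Neither \cite{R} nor \cite{RS} gives an example of a solution for which the three-point condition degenerates. Our last result shows that such solutions exist, and that for round circles they exist only outside the range of \eqref{sep}.

\begin{thm}\label{thm:circles}
Let $\eta$ be any coupling function as above, and let $\al^\pm$ parametrise two disjoint round circles with constant speed.
\begin{enumerate}
\item[(i)] If \eqref{sep} holds, then $\sup_t|b^\pm(t)|<1$ for every solution.
\item[(ii)] For the circles in $\R^3$ given by
\begin{equation}\label{circles}
\al^+(\theta)=(2\cos\theta,\,2\sin\theta,\,0),\qquad
\al^-(\theta)=\Big(1-\frac{1-\cos\theta}{\sqrt2},\ \sin\theta,\ \frac{1-\cos\theta}{\sqrt2}\Big),
\end{equation}
there is a solution with smooth initial data for which $|b^-(t)|\to1$ as $t\to\infty$.
\end{enumerate}
\end{thm}

In Section \ref{sec:proofs} we derive the theorems from a number of lemmas. Section \ref{sec:discs} contains the comparison between long cylinders and discs, and the results on discs that we need. In Section \ref{sec:unique} we prove uniqueness and continuous dependence for the flow, which is used only for Theorem \ref{thm:circles}(ii). Two elementary constructions are left to the appendix.

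\section{Proof of the main results}\label{sec:proofs}

On $Z_\ell$ and on $D$, derivatives and integrals refer to the flat metric. We write $Y=Y_\ell$ and
$$\de=\norm{\Delta_gu}_{L^2(C_0,g)}=\norm{\rho^{-1}\Delta\tilde u}_{L^2(Z_\ell)} .$$
Constants may depend on $\al^\pm$, $c$, $\eta$ and an upper bound $E_0$ for the energy. They do not depend on $(\ell,b,\phi)$ unless we say so.

We start with some basic facts. Since $E\ge\frac\pi{2Y}\dist(\Gamma^+,\Gamma^-)^2$, the number $Y$ is bounded away from zero. Hence $\ell\le C$, $\rho\le C$ and $C^{-1}\le\ell Y\le C$. Cutting off $\tilde u$ near a boundary circle and using Dirichlet's principle gives $E(U^\pm)\le C$. By the Courant-Lebesgue lemma and the maximum principle, the maps $U^\pm$ therefore have a uniform modulus of continuity on $\overline D$. The function $u^\pm=U^\pm\circ\zeta^\pm$ is bounded and harmonic on the half-infinite cylinder $\{\pm s\le Y\}$, and its mean on every circle is
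$$m^\pm=U^\pm(-b^\pm).$$
Its Fourier expansion gives
\begin{equation}\label{decay}
|\na^j(u^\pm-m^\pm)|\le C_je^{-(Y\mp s)}\qquad\text{for }Y\mp s\ge1,\ j\ge0 .
\end{equation}

Let $\al$ be one of $\al^\pm$, and let $U\in H^1(D,\R^n)$ be harmonic with trace $\al\circ\vp$, $\vp\in\K$. We call $U$ \emph{$\si$-critical} if
\begin{equation}\label{critical}
\int_D\na U\cdot\na W\ge-\si\norm{\psi-\vp}_{L^\infty}
\end{equation}
for every $\psi\in\K$ and every $W\in H^1(D,\R^n)$ with trace $\al'(\vp)(\psi-\vp)$. The left-hand side depends only on the trace of $W$. The following lemma, proven in Section \ref{sec:discs}, is the key step.

\begin{lemma}\label{lemma:split}
Let $(u,g)\in\HG\times\M$ satisfy $E(u,g)\le E_0$, $Y\ge1$ and $\de<\infty$. Then for $0<\Lambda\le Y$
\begin{gather}
\norm{\na(\tilde u-u^+-u^-)}_{L^2(Z_\ell)}\le C(\de+\ell^{1/2}),\qquad \sup_{Y\mp s\le\Lambda}|\tilde u-u^\pm|\le C_\Lambda(\de+\ell),\label{close}\\
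-Ce^{-Y}\le E(u,g)-E(U^+)-E(U^-)-\frac{\pi}{2Y}|m^+-m^-|^2\le C(e^{-Y}+\de^2).\label{expand}
\end{gather}
If $u$ satisfies \eqref{VI}, then $U^+$ and $U^-$ are $\si$-critical with $\si=C(\de+\ell)$.
\end{lemma}

The use of a variational inequality on the convex set $\K$ goes back to Struwe, see \cite{S-book,IS} for discs and \cite{S-ann} for annuli. The next lemma is a version of his Palais-Smale property and of his characterisation of critical points. We prove it in Section \ref{sec:discs} in the form that we need.

\begin{lemma}\label{lemma:PS}
Let $U_i$ be $\si_i$-critical maps with bounded energy, where $\si_i\to0$. Then a subsequence converges uniformly and in $H^1(D)$ to a minimal disc with trace $\al\circ\vp$, $\vp\in\K$.
\end{lemma}

We obtain test functions from the following lemma, which is proven in Appendix \ref{app:N}.

\begin{lemma}\label{lemma:N}
There is a map $N\in C^1_c(\R^n\times\R^n,\R^n)$ such that, for $\al=\al^\pm$ and $\vp,\psi\in\K$,
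\begin{equation}\label{N1}
\al\circ\psi-\al\circ\vp+N(\al\circ\vp,\al\circ\psi)=\al'(\vp)(\psi-\vp).
\end{equation}
For any $H^1$ maps $u_1,u_2$, writing $V=u_2-u_1$ and $|V|_*=\min(1,|V|)$, we have
\begin{equation}\label{N2}
|N(u_1,u_2)|\le C|V|_*^2,\qquad|\na(N(u_1,u_2))|\le C|V|_*|\na V|+C|V|_*^2|\na u_1| .
\end{equation}
In particular, $u_2-u_1+N(u_1,u_2)\in T^+_{u_1}$ for all $u_1,u_2\in\HG$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:compact}}

By Lemma \ref{lemma:split}, the maps $U_i^\pm$ are $\si_i$-critical with $\si_i=C(\de_i+\ell_i)\to0$. Lemma \ref{lemma:PS} gives a subsequence that converges uniformly and in $H^1(D)$ to minimal discs $U_\infty^\pm$. By conformal invariance, the energy of $(U_i^\pm-U_\infty^\pm)\circ\zeta_i^\pm$ on $Z_{\ell_i}$ is at most $E(U_i^\pm-U_\infty^\pm)$. So \eqref{conv} follows from \eqref{close}. The energy identity follows from \eqref{expand}, because the $m_i^\pm$ are bounded and $E(U_\infty^\pm)=\Area(U_\infty^\pm)$.

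Finally, \eqref{conv} and \eqref{decay} show that on the half $\{\pm s\ge0\}$ of $Z_{\ell_i}$ the energy of $\tilde u_i-U_\infty^\pm\circ\zeta_i^\pm$ tends to zero. As $U_\infty^\pm\circ\zeta_i^\pm$ is weakly conformal, $q(\tilde u_i)$ tends to zero in $L^1$ on both halves. \qed

\subsection{Asymptotic analysis of the flow}

We now prove Theorem \ref{thm:flow}, and with it Theorem \ref{thm:main}. By \eqref{energy} there are $T_k\uparrow\infty$ with $\int_{T_k}^\infty\DD^2\le8^{-k}$. Let $\BB$ be the union of the sets $\{t\ge T_k:\DD(t)>2^{-k}\}$, $k\geq 1$, and of the null set on which one of \eqref{VI}, \eqref{stat} and $E(u,g)=e$ fails. Then $|\BB|\le\sum2^{-k}$, and $\DD(t_i)\to0$ whenever $t_i\to\infty$ outside $\BB$.

Pass to a subsequence for which $\ell_i\to\ell_\infty$, $b_i^\pm\to b_\infty^\pm\in\overline D$, the $\phi_i^\pm$ converge modulo $2\pi$, and the $U_i^\pm$ converge uniformly. If $\ell_\infty=0$, then Theorem \ref{thm:compact} gives all the claims.

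The case $\ell_\infty>0$ is essentially contained in \cite[Theorem 2.7]{R} and \cite[Theorem 1.4]{RS}. We include a short version of their arguments. After pull-back by Dehn twists we may assume that $\phi_i$ converges. Rescale $s$ by factors tending to $1$, so that the $\tilde u_i$ are defined on $Z=Z_{\ell_\infty}$. A subsequence converges weakly in $H^1(Z)$, and strongly in $H^1$ on compact subsets of the interior, to a harmonic map $\tilde u_\infty$ whose traces take values in $\Gamma^\pm$. We claim that $q_\infty=q(\tilde u_\infty)$ satisfies
\begin{equation}\label{allX}
\Rea\int_Zq_\infty\,\dbar X=0\qquad\text{for all smooth $X=X^s+\ii X^\theta$ tangential to }\partial Z .
\end{equation}
By \eqref{A1}, this says that the real part of the Hopf-differential is orthogonal to all the corresponding Lie derivatives. Since $q_\infty$ is holomorphic, it suffices to consider $X$ supported near one end.

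Suppose first that $|b_\infty^\pm|=1$. Then $M^{-1}_{b_i^\pm,\phi_i^\pm}\to-b_\infty^\pm$ almost everywhere on $\partial D$, so the trace of $\tilde u_\infty$ at this end is constant. Hence $\tilde u_\infty$ is smooth up to this boundary circle and $q_\infty$ is real on it. Now \eqref{allX} follows from Stokes' theorem.

Suppose next that $|b_\infty^\pm|<1$. Then the diffeomorphisms $f_{\ell_i}\circ h_{b_i,\phi_i}$ and the metrics $g_i$ converge smoothly on $C^\pm$. Each $\tilde u_i$ is the sum of a function tending to zero in $H^2$ and of a bounded harmonic function, and the traces at this end converge uniformly. So $u_i$ converges uniformly on $C^\pm$, say to $u_*$. Let $\chi\ge0$ be supported in $C^\pm$ and equal to $1$ near the boundary circle. Testing \eqref{VI} with $\chi\cdot(u_*-u_i+N(u_i,u_*))$ and using \eqref{N2} gives
$$\liminf_{i\to\infty}\int\chi\,\langle du_i,du_*-du_i\rangle_{g_i}\,dv_{g_i}\ge0 .$$
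Thus $u_i\to u_*$ strongly in $H^1(C^\pm)$, and the Hopf-differentials converge in $L^1(C^\pm)$. By \eqref{stat}, the claim \eqref{allX} holds for fields that vanish at the three points of this end. It also holds for the fields generating $\Var^\pm$, since $\DD(t_i)\to0$ and $\eta_\pm(t_i)$ is bounded away from zero. The latter fields restrict to arbitrary M\"obius vector fields on the boundary circle, and so take arbitrary tangential values at the three points. This proves \eqref{allX}.

By Appendix \ref{app:reflect}, $q_\infty$ extends by reflection to a holomorphic function on a torus. It is therefore a real constant. On $Z_{\ell_i}$ we have
$$\frac d{ds}\int_{S^1}\Rea q(\tilde u_i)\,d\theta=2\int_{S^1}\partial_s\tilde u_i\cdot\Delta\tilde u_i\,d\theta,$$
so the oscillation of $s\mapsto\int_{S^1}\Rea q(\tilde u_i)\,d\theta$ is at most $C\de_i$. The average of this function with weight $\rho^{-2}$ tends to zero, because $P^H\Rea\Phi(u_i,g_i)\to0$. Hence $q_\infty=0$.

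If one trace of $\tilde u_\infty$ were constant, conformality would give $\na\tilde u_\infty=0$ on that circle. Then $\tilde u_\infty$ would be constant, contradicting $\Gamma^+\cap\Gamma^-=\emptyset$. So $b_\infty\in D^2$, and the convergence is uniform and strong on both halves. This is alternative (i), and it implies the convergence of the energy and of the Hopf-differentials. \qed

\subsection{Formation of boundary bubbles}

We turn to Theorem \ref{thm:circles}. Let $\al^\pm$ parametrise disjoint round circles with constant speed, and let $U_0^\pm:\overline D\to\R^n$ be the affine maps with these boundary values. Their images are the flat discs $S^\pm$, of total area $A=E(U_0^+)+E(U_0^-)$. For part (ii) we find a solution between those whose energy drops below $A$ and those that converge to $S^+\cup S^-$ without bubbling. We use two lemmas, proven in Sections \ref{sec:unique} and \ref{sec:discs} respectively. The first holds for arbitrary disjoint $C^3$ Jordan curves.

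\begin{lemma}\label{lemma:unique}
Solutions of the flow are determined by their initial data. Moreover, let $(u_k,g_k)$ and $(u,g)$ be solutions with uniformly bounded initial energies, such that $u_k(0)\to u(0)$ in $L^2(C_0)$ and $p_k(0)\to p(0)$. Then for every $T<\infty$ we have $p_k\to p$ uniformly on $[0,T]$ and $u_k\to u$ in $L^2([0,T],H^1(C_0))$.
\end{lemma}

\begin{lemma}\label{lemma:Loj}
Let $(\al,U_0)$ be one of $(\al^\pm,U_0^\pm)$, and consider harmonic maps $U\in H^1(D,\R^n)$ with trace $\al\circ\vp$, $\vp\in\K$. Among these, $U_0$ is the only minimal disc. We have $E(U)\ge E(U_0)$, and $U\to U_0$ uniformly as $E(U)\to E(U_0)$. If $U$ is $\si$-critical and $E(U)-E(U_0)$ is sufficiently small, then
$$E(U)-E(U_0)\le C\si^{5/3}.$$
\end{lemma}

We also need two known estimates. By \cite[Section 2.3 and Appendix A.1]{RS}, every solution satisfies
\begin{equation}\label{speed}
\big|\tfrac d{dt}\ell^{1/2}\big|+\big|\tfrac d{dt}\log(1-|b^\pm|)\big|\le C\norm{\pt g}_{L^2(C_0,g)}\le C\DD .
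\end{equation}
In particular, any sequence $t_i\to\infty$ can be moved out of $\BB$, by at most $1$ for large $i$, while changing $1-|b^\pm(t_i)|$ only by factors that tend to $1$. Secondly, by \cite[Lemma 2.8]{RS}, for all $a,E_0>0$ there are $\bar\ell,C>0$ such that
\begin{equation}\label{ell}
\ell\le C\big(\de^2+\norm{P^H\Rea\Phi}^2_{L^2(C_0,g)}\big)\qquad\text{if }\ \ell\le\bar\ell,\ \ E(u,g)\le E_0,\ \ |m^+-m^-|\ge a/2 .
\end{equation}

For $b\in D^2$ define
$$d(b)=\min\Big\{|U_0^+(z^+)-U_0^-(z^-)|:\ z^\pm\in D,\ \tfrac12\le\tfrac{1-|z^\pm|}{1-|b^\pm|}\le2\Big\}.$$
The next lemma is a finite-length argument of {\L}ojasiewicz-Simon type, compare \cite{Si}.

\begin{lemma}\label{lemma:trap}
For every $a>0$ there is $\kappa>0$ with the following property. If a solution satisfies $d(b(t_0))\ge a$, $\ell(t_0)\le\kappa$ and $e(t_0)\le A+\kappa$ at some time $t_0$, then for all $t\ge t_0$ we have $e(t)>A$ and
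\begin{equation}\label{ratio}
\frac12<\frac{1-|b^\pm(t)|}{1-|b^\pm(t_0)|}<2 .
\end{equation}
\end{lemma}

\begin{proof}
We first choose a small $\kappa_1=\kappa_1(a)\le1$ and then $\kappa<\kappa_1$. Let $[t_0,T)$ be the maximal interval on which \eqref{ratio} holds and $\ell<\kappa_1$. At almost every time in this interval, \eqref{expand} and Lemma \ref{lemma:Loj} give
$$E(U_0^\pm)\le E(U^\pm)\le E(U_0^\pm)+\kappa_1+Ce^{-Y}.$$
For small $\kappa_1$ it follows that $|m^\pm-U_0^\pm(-b^\pm)|\le a/4$, and so $|m^+-m^-|\ge a/2$. Using \eqref{expand} again, together with the last statements of Lemmas \ref{lemma:split} and \ref{lemma:Loj}, we obtain
$$0<\frac{\pi a^2}{8Y}-Ce^{-Y}\le e-A\le C(\de+\ell)^{5/3}+C\ell+C\de^2 .$$
As $e$ is monotone, $e>A$ on all of $[t_0,T)$. Now $\de\le\DD$, $\ell\le C\DD^2$ by \eqref{ell}, and $e-A\le1$. Hence $e-A\le C\DD^{5/3}$. By \eqref{energy},
$$-\tfrac d{dt}(e-A)^{2/5}\ge\tfrac1{40}(e-A)^{-3/5}\DD^2\ge C^{-1}\DD\qquad\text{almost everywhere on }[t_0,T).$$
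Since $(e-A)^{2/5}$ is non-increasing, this gives $\int_{t_0}^T\DD\le C\kappa^{2/5}$, with $C$ independent of $\kappa$. For small $\kappa$, \eqref{speed} then shows that $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
(i) Suppose that $\max_\pm|b^\pm(t_i)|\to1$ for some $t_i\to\infty$, which we may take outside $\BB$. Only alternative (ii) of Theorem \ref{thm:flow} is possible. So $\ell(t_i)\to0$, and $e(\infty)=A$ by Lemma \ref{lemma:Loj}. Since $\dist(\Gamma^\pm,S^\mp)>0$ by \eqref{sep}, we also have $\liminf d(b(t_i))>0$. Lemma \ref{lemma:trap} therefore applies with $t_0=t_i$ for some large $i$, and \eqref{ratio} gives a contradiction.

(ii) For the circles \eqref{circles} we have $A=5\pi$. The discs $S^\pm$ meet only in $x_0=(1,0,0)$, which lies on $\Gamma^-$ and in the interior of $S^+$. Comparing third coordinates gives
\begin{equation}\label{dlower}
d(b)\ge\frac{1-|b^-|}{2\sqrt2}.
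\end{equation}

\emph{Step 1: every minimal cylinder spanning $\Gamma^\pm$ has energy less than $5\pi$.}
We compare with the cone over $x_0$. Such a cylinder $u:Z_\ell\to\R^3$ is smooth up to the boundary \cite{Hi}. There its outer normal derivative satisfies $\partial_\nu u\perp u_\theta$ and $|\partial_\nu u|=|u_\theta|$. Let $\mathbf n$ be the outer unit normal of $\Gamma^\pm$ in the plane of $S^\pm$, and put $\omega=(u-x_0)\cdot\mathbf n$. As $x_0\in S^+\cap S^-$, the component of $u-x_0$ orthogonal to $\Gamma^\pm$ is $\omega\mathbf n$, and $\omega\ge0$. Therefore
$$2E(u)=\int_{\partial Z_\ell}(u-x_0)\cdot\partial_\nu u=\int_{\partial Z_\ell}\omega\,\mathbf n\cdot\partial_\nu u\le\int_{\partial Z_\ell}\omega\,|u_\theta|=2A .$$
The last step uses the monotonicity of the traces and the divergence theorem on $S^\pm$. On $\{Y\}\times S^1$ we have $\omega>0$, so equality would force $\partial_\nu u=|u_\theta|\mathbf n$ there. The third component of $u$ would then have zero Cauchy data on this circle and would vanish identically. This is impossible, since $\Gamma^-$ does not lie in the plane of $S^+$.

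\emph{Step 2: a family of initial data.}
For $L\ge\log2$ take $b=0$, $\phi=0$ and the $\ell$ with $2Y_\ell=L$. Let the initial map be harmonic with traces $\al^\pm$. These data are smooth and depend continuously on $L$. Only the Fourier modes $0$ and $\pm1$ occur, and the energy is
$$E_L=5\pi\coth L-\frac{(2+\sqrt2)\pi}{\sinh L}+\frac{(2-\sqrt2)\pi}{L}.$$
Thus $E_L\to5\pi$ as $L\to\infty$, while
$$E_{\log2}=3\pi+(2-\sqrt2)\pi\Big(\frac43+\frac1{\log2}\Big)<5\pi .$$
Marking the corresponding solutions with the index $L$, we define the disjoint sets
$$I_1=\{L:e_L(\infty)<5\pi\},\qquad I_2=\{L:e_L(\infty)\ge5\pi\text{ and }\liminf_{t\to\infty}|b_L^-(t)|<1\}.$$
We have $\log2\in I_1$. By \eqref{dlower} and Lemma \ref{lemma:trap} with $t_0=0$, all large $L$ lie in $I_2$.

\emph{Step 3: both sets are relatively open in $[\log2,\infty)$.}
By Lemma \ref{lemma:unique}, the quantities $\int_{t-1}^te_L$, $\ell_L(t)$ and $b_L(t)$ are continuous in $L$ for each $t\ge1$. As $e_L$ is non-increasing, this shows that $I_1$ is open.

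Let $L\in I_2$. There are $r<1$ and times $t_i\to\infty$ outside $\BB$ with $|b^-_L(t_i)|<r$. By Step 1, alternative (i) of Theorem \ref{thm:flow} cannot occur. So $\ell_L(t_i)\to0$ and $e_L(\infty)=5\pi$. Let $\kappa$ be given by Lemma \ref{lemma:trap} for $a=(1-r)/(2\sqrt2)$. At some time $t_0$ we then have
$$|b_L^-(t_0)|<r,\qquad\ell_L(t_0)<\kappa,\qquad\int_{t_0-1}^{t_0}e_L<5\pi+\kappa .$$
These inequalities persist for $L'$ near $L$. By \eqref{dlower} and Lemma \ref{lemma:trap}, every such $L'$ lies in $I_2$.

Since $[\log2,\infty)$ is connected, some $L$ lies in neither set. For this $L$ we have $|b_L^-(t)|\to1$.
\end{proof}

\section{From long cylinders to discs}\label{sec:discs}

In this section we prove Lemmas \ref{lemma:split}, \ref{lemma:PS} and \ref{lemma:Loj}.

\begin{proof}[Proof of Lemma \ref{lemma:split}]
Let $v\in H^1_0(Z_\ell)$ solve $\Delta v=\Delta\tilde u$. Since $\cos x\ge1-\frac2\pi|x|$ on $[-\frac\pi2,\frac\pi2]$ and $Y<\pi^2/\ell$, we have $\rho(s)\le\frac\pi2(Y-|s|)^{-1}$. Hardy's inequality gives $\norm{\na v}_{L^2}^2\le\de\norm{\rho v}_{L^2}\le C\de\norm{\na v}_{L^2}$. Moreover, $(Z_\ell,g_\ell)$ has area $2/c$ and $\rho\le C$. Hence
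\begin{equation}\label{v}
\norm{\na v}_{L^2}+\norm{\Delta\tilde u}_{L^1}+\norm{\Delta\tilde u}_{L^2}\le C\de .
\end{equation}
Write
$$\tilde u=u^++u^-+k_0+k_1+v,$$
where $k_0$ is the affine function of $s$ with $k_0(\pm Y)=-m^\mp$. Then $k_1$ is harmonic and equals $m^\mp-u^\mp$ on $\{\pm Y\}\times S^1$. These boundary values have mean zero, and by \eqref{decay} they are $O(e^{-2Y})$ in every $C^j$. Expanding $k_1$ in a Fourier series, we get
\begin{equation}\label{k}
|\na k_0|=\frac{|m^+-m^-|}{2Y}\le C\ell,\qquad\norm{\na k_1}_{L^\infty}+\norm{\na k_1}_{L^2}\le Ce^{-2Y}.
\end{equation}
The first estimate in \eqref{close} follows from \eqref{v} and \eqref{k}.

The harmonic function $R=u^++k_0+k_1=\tilde u-u^--v$ vanishes on $\{-Y\}\times S^1$ and is smooth up to this circle. By \eqref{decay} and \eqref{k},
\begin{equation}\label{R}
|\na R|\le C\ell\qquad\text{on }\{s\le0\}.
\end{equation}
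By \eqref{v} and the $H^2$-estimate for the Dirichlet problem, $|v|\le C_\Lambda\de$ on $\{Y+s\le\Lambda\}$. This proves the second estimate in \eqref{close} at one end, and the other end is treated in the same way.

For \eqref{expand}, note that $v$ is orthogonal in the Dirichlet inner product to every harmonic function. Also $k_0$ is orthogonal to $u^++u^-+k_1$, which has the same mean on every circle. Thus
$$E(\tilde u)=E(u^++u^-+k_1)+\frac\pi{2Y}|m^+-m^-|^2+E(v).$$
On $\{\pm s\ge0\}$, the gradient of $u^++u^-+k_1$ differs from that of $u^\pm$ by $O(e^{-Y})$ in $L^2$. The energy of $u^\pm$ on this half is $E(U^\pm)+O(e^{-2Y})$. As $0\le E(v)\le C\de^2$, we obtain \eqref{expand}.

Now assume \eqref{VI}. By symmetry it suffices to treat $U^-$. Given $\psi\in\K$, let $w$ be the harmonic function on $Z_\ell$ with
$$w(Y,\cdot)=0,\qquad w(-Y,\theta)=\big[(\al^-)'(\vp^-)(\psi-\vp^-)\big]\big(\arg\zeta^-(-Y,\theta)\big).$$
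Its pull-back to $C_0$ lies in $T_u^+$. By the maximum principle, $\norm w_{L^\infty}\le C\norm{\psi-\vp^-}_{L^\infty}$. Let $W$ be $w\circ(\zeta^-)^{-1}$, extended by zero to $D$. Then $W\in H^1(D)$ has the trace required in \eqref{critical}, and
$$\int_D\na U^-\cdot\na W=\int_{Z_\ell}\na u^-\cdot\na w .$$
Since $\int\na v\cdot\na w=0$, the inequality \eqref{VI} and Green's formula for $R$ give
$$\int_{Z_\ell}\na u^-\cdot\na w\ \ge\ \int_{\{-Y\}\times S^1}\partial_sR\cdot w-\int_{Z_\ell}\Delta\tilde u\cdot w\ \ge\ -C(\ell+\de)\norm w_{L^\infty},$$
where we used \eqref{R} and \eqref{v} in the last step.
\end{proof}

For Lemma \ref{lemma:PS} we use the regularity theorem of Duzaar and Scheven \cite[Theorem 8.3]{DS}, in the form \cite[Lemma 2.4]{RS}. We need only the following special case: \emph{if $\al$ is a regular $C^3$ parametrisation of a Jordan curve, then every $0$-critical map lies in $H^2_{loc}(\overline D\setminus\{e^{\ii\theta_1},e^{\ii\theta_2},e^{\ii\theta_3}\})$.}

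\begin{proof}[Proof of Lemma \ref{lemma:PS}]
By the Courant-Lebesgue lemma, a subsequence converges uniformly and weakly in $H^1$ to a harmonic map $U$ with trace $\al\circ\vp$, $\vp\in\K$. By \eqref{N2}, $\na(N(U_i,U))\to0$ in $L^2$. Testing \eqref{critical} for $U_i$ with $W=U-U_i+N(U_i,U)$ therefore gives
$$\liminf_{i\to\infty}\int_D\na U_i\cdot\na(U-U_i)\ge0 .$$
So $U_i\to U$ strongly in $H^1$.

Let $\psi\in\K$ and let $\Psi$ be the harmonic extension of $\al\circ\psi$. The test functions $\Psi-U_i+N(U_i,\Psi)$ converge weakly in $H^1$ to $\Psi-U+N(U,\Psi)$. We can thus pass to the limit in \eqref{critical}, and find that $U$ is $0$-critical. Hence $U$ is of class $H^2$ away from the three points. On the three open boundary arcs we then have $\vp\in H^1_{loc}$ and $\partial_rU\in L^2_{loc}$.

Let $X$ be a smooth function with compact support in these arcs. For small $\tau$ of either sign, $\psi_\tau=\vp\circ(\id+\tau X)$ lies in $\K$. So Green's formula and \eqref{critical} give
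$$\int_{\partial D}\partial_rU\cdot\al'(\vp)\,(\psi_\tau-\vp)\ge0 .$$
Since $(\psi_\tau-\vp)/\tau\to X\vp'$ in $L^2$, we conclude that $\partial_rU\cdot\partial_\theta U=0$ on the three arcs.

By Schwarz reflection, the Hopf-differential of $U$ extends to a holomorphic quadratic differential on the sphere minus three points. It is integrable, so its poles are at most simple. A non-zero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. Hence $U$ is weakly conformal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:Loj}]
By the maximum principle $U$ takes values in the plane of the circle. We may thus assume that $U$ is complex valued, $\al(\theta)=e^{\ii\theta}$ and $U_0=\id$. As the trace has degree one, $E(U)=\pi+2\int_D|\dbar U|^2$. If $E(U)=\pi$, or if $U$ is minimal, then $U$ is holomorphic of degree one and fixes three boundary points, so $U=\id$. The Courant-Lebesgue lemma and the lower semicontinuity of $E$ now show that $U\to\id$ uniformly as $E(U)\to\pi$.

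For the last claim, set $\xi=\vp-\id$. We may assume that $\mu=\norm\xi_{L^\infty}$ is small. By Douglas' formula, the harmonic extension of $e^{\ii(\theta+\tau\xi)}$ has energy
$$J(\tau)=\frac1{8\pi}\iint\frac{1-\cos\big(\theta-\theta'+\tau(\xi(\theta)-\xi(\theta'))\big)}{\sin^2((\theta-\theta')/2)}\,d\theta\,d\theta' .$$
Differentiating under the integral, we find $J(0)=\pi$, $J'(0)=0$,
$$Q:=\tfrac12J''(0)=\pi\sum_{|k|\ge2}(|k|-1)|\hat\xi_k|^2\qquad\text{and}\qquad|J'''|\le C\mu\norm\xi^2_{H^{1/2}} .$$
Split $\xi=\xi_0+\xi_1$, where $\xi_0$ contains the modes $|k|\le1$. Then $\norm{\xi_0}_{C^1}\le C\mu$ and $\norm{\xi_1}^2_{H^{1/2}}\le CQ$.

Since $\vp$ is monotone and $\mu$ is small, $\xi_1'\ge-2$ as a distribution. So $|\xi_1|\ge\frac12\norm{\xi_1}_{L^\infty}$ on an interval of length $\frac14\norm{\xi_1}_{L^\infty}$. The embedding $H^{1/2}\subset L^4$ gives
$$\norm{\xi_1}_{L^\infty}^5\le C\norm{\xi_1}_{L^4}^4\le CQ^2 .$$
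The function $\xi_0$ is determined by its three values $\xi_0(\theta_j)=-\xi_1(\theta_j)$. Hence $\mu\le CQ^{2/5}$, and
$$|J'''|\le C\mu(Q+\mu^2)\le C\mu^{1/2}Q .$$
For small $\mu$, Taylor's formula yields $J(1)-\pi\le2Q$ and $J'(1)\ge Q$. Finally, \eqref{critical} with $\psi=\id$ says that $J'(1)\le\si\mu$. Therefore $Q\le C\si Q^{2/5}$, and $E(U)-\pi\le2Q\le C\si^{5/3}$.
\end{proof}

\section{Continuous dependence on the initial data}\label{sec:unique}

The aim of this section is Lemma \ref{lemma:unique}; for uniqueness of weak solutions of the Plateau flow, see Wright \cite{W}. No $H^2$-estimate is available at the points of the three-point condition. We use the following weighted inequality instead, which rests on the classical fact that near a Plateau boundary the tangential part of $\na u$ is controlled by its normal part and the Hopf-differential. In this section the parameters $p$ range over a compact set, on which the constants may depend. All metrics involved are then uniformly equivalent.

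\begin{lemma}\label{lemma:weight}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that every $u\in\HG$ with $E(u,g)\le E_0$ and $\de<\infty$ which satisfies \eqref{stat} also satisfies
$$\int_{C_0}|\na u|^2\xi^2\le\varepsilon\int_{C_0}|\na\xi|^2+C_\varepsilon(1+\de^2)\int_{C_0}\xi^2\qquad\text{for all }\xi\in H^1(C_0).$$
\end{lemma}

\begin{proof}
We work on $Z=Z_\ell$, write $u$ for $\tilde u$ and set $q=q(u)$. By Fatou's lemma we may assume that $\xi$ is smooth.

\emph{The Hopf-differential.} The six marked points are uniformly separated. So any tangential field $X$ can be made to vanish at these points by subtracting a tangential field of $C^1$-norm at most $C\norm X_{L^\infty}$. By \eqref{stat} and \eqref{A1},
$$\Big|\Rea\int_Zq\,\dbar X\Big|\le C(1+\de)\norm X_{L^\infty}.$$
Extend $q$ to a torus as in Appendix \ref{app:reflect}. By \eqref{A2}, $\dbar q$ is then a measure of mass at most $C(1+\de)$. Lift $q$ to $\C$ and multiply it by a cut-off function that equals $1$ on $\Omega=[-Y,Y]\times[0,2\pi]$. The Cauchy formula gives $q(z)=\int(z-z')^{-1}d\lambda(z')$ almost everywhere on $\Omega$, for a measure $\lambda$ of mass at most $C(1+\de)$. As $|z-z'|^{-1}$ is the divergence of a unit vector field,
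$$\int_\Omega\frac{\xi^2}{|z-z'|}\le\int_{\partial\Omega}\xi^2+2\int_\Omega|\xi||\na\xi|\le C\norm\xi_{L^2}\norm\xi_{H^1}$$
for every $z'$. Therefore
\begin{equation}\label{w1}
\int_Z|q|\,\xi^2\le C(1+\de)\norm\xi_{L^2}\norm\xi_{H^1}.
\end{equation}

\emph{The non-harmonic part.} Write $u=\hat u+v$ with $\hat u$ harmonic and $v\in H^1_0(Z)$. Then $\norm{\na v}_{L^2}\le C$ and $\norm v_{H^2}\le C\de$. Ladyzhenskaya's inequality $\norm f_{L^4}^2\le C\norm f_{L^2}\norm f_{H^1}$ gives
\begin{equation}\label{w2}
\int_Z|\na v|^2\xi^2\le C\de\norm\xi_{L^2}\norm\xi_{H^1}.
\end{equation}

\emph{The harmonic part.} Let $\Gamma=\Gamma^+\cup\Gamma^-$ and let $\tau>0$ be small. The map $\hat u$ has a uniform modulus of continuity. So there is a cut-off function $\chi$ with $|\na\chi|\le C_\tau$, equal to $1$ within distance $C_\tau^{-1}$ of $\partial Z$, on whose support $\dist(\hat u,\Gamma)\le\tau$. Where $\chi\ne1$, interior estimates give $|\na\hat u|\le C_\tau$.

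Let $\Pi$ be the nearest point projection onto $\Gamma$. On the support of $\chi$, split $\na\hat u=\na^\top\hat u+\na^\perp\hat u$ into the parts tangent and normal to $\Gamma$ at $\Pi(\hat u)$. The differential of $x-\Pi(x)$ is the normal projection, up to an error $O(\tau)$. Testing $\Delta\hat u=0$ with $(\hat u-\Pi(\hat u))\chi^2\xi^2\in H^1_0(Z)$ thus gives
\begin{equation}\label{w3}
\int|\na^\perp\hat u|^2\chi^2\xi^2\le C\tau\int|\na\hat u|^2\chi^2\xi^2+\tau\int|\na(\chi\xi)|^2 .
\end{equation}
Since $\Gamma$ is one-dimensional, the contribution of $\na^\top\hat u$ to $q(\hat u)$ has modulus exactly $|\na^\top\hat u|^2$. Hence $|\na\hat u|^2\le|q(\hat u)|+2|\na^\perp\hat u|^2$. Also $|q(\hat u)-q|\le\frac12|\na\hat u|^2+3|\na v|^2$, and so
$$|\na\hat u|^2\le2|q|+6|\na v|^2+4|\na^\perp\hat u|^2 .$$
We integrate this against $\chi^2\xi^2$ and insert \eqref{w1}--\eqref{w3}. For small $\tau$, the first term on the right of \eqref{w3} can be absorbed. Altogether,
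$$\int_Z|\na u|^2\xi^2\le C\tau\norm{\na\xi}_{L^2}^2+C_\tau\norm\xi_{L^2}^2+C(1+\de)\norm\xi_{L^2}\norm\xi_{H^1},$$
with $C$ independent of $\tau$. The lemma follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:unique}]
Consider two solutions $(u_1,g_1)$ and $(u_2,g_2)$ of energy at most $E_0$, on an interval $[0,T]$ on which their parameters lie in a fixed compact set. Put
$$V=u_2-u_1,\qquad G=|\na u_1|+|\na u_2|,\qquad F=|\pt u_1|+|\pt u_2|,\qquad\Theta=1+\de_1^2+\de_2^2 .$$
By \eqref{energy}, $\int_0^T\Theta\le T+32E_0$. In the rest of the proof $\norm\cdot$ denotes the $L^2$-norm.

The equation for the metric is a system of ordinary differential equations for $p$. Its right-hand side is the integral of a quadratic form in $du$ whose coefficients are locally Lipschitz in $p$; compare \cite[Lemma 3.2]{R} and \cite[Appendix A.1]{RS}. Thus
\begin{equation}\label{ode}
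|\dot p_1|+|\dot p_2|\le C,\qquad|\dot p_1-\dot p_2|\le C\big(|p_1-p_2|+\norm{\na V}\big).
\end{equation}
We test \eqref{VI} for $u_1$ with $V+N(u_1,u_2)$, and for $u_2$ with $-V+N(u_2,u_1)$. In the second inequality we replace $g_2$ by $g_1$, and then we add the two. Using $\Delta_{g_j}u_j=\pt u_j$ and \eqref{N2}, we obtain for almost every time
\begin{align*}
\int|dV|_{g_1}^2+V\cdot\pt V\,dv_{g_1}\le{}&C\int G|V||\na V|+G^2|V|^2+F|V|^2\\
&+C|p_1-p_2|\big(\norm{\na V}+\norm{GV}+\norm F\norm V\big).
\end{align*}
We have $\norm F^2\le C\Theta$. So Lemma \ref{lemma:weight} and Ladyzhenskaya's inequality give, for every $\varepsilon>0$,
$$\norm{GV}^2+\int F|V|^2\le\varepsilon\norm{\na V}^2+C_\varepsilon\Theta\norm V^2 .$$
Combining these estimates with \eqref{ode} and Young's inequality, we see that the absolutely continuous function $y=\int|V|^2dv_{g_1}+|p_1-p_2|^2$ satisfies $\dot y+C^{-1}\norm{\na V}^2\le C\Theta y$. Gronwall's lemma yields
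\begin{equation}\label{gronwall}
\sup_{[0,T]}y+\int_0^T\norm{\na V}^2\,dt\le C_T\,y(0).
\end{equation}
This proves uniqueness. For the convergence statement, fix a compact neighbourhood of $p([0,T])$ and apply \eqref{gronwall} up to the first time at which $p_k$ reaches its boundary. For large $k$, \eqref{gronwall} shows that this does not happen in $[0,T]$, and the claim follows.
\end{proof}

\appendix
\section{}

\subsection{Construction of the test functions}\label{app:N}

We prove Lemma \ref{lemma:N}. The two curves have disjoint tubular neighbourhoods, so we can treat them separately and add the results. For $x$ in such a neighbourhood, let $\vartheta(x)\in\R/2\pi\Z$ be the parameter of the nearest point on the curve. This is a $C^2$ function. On the open set of pairs $(x,y)$ for which $\vartheta(x)$ and $\vartheta(y)$ are not antipodal, let $\beta(x,y)\in(-\pi,\pi)$ represent $\vartheta(y)-\vartheta(x)$. Choose a smooth function $\chi$ with compact support in this set, which equals $1$ at all pairs $(\al(\theta),\al(\theta'))$ with $|\theta-\theta'|\le2\pi/3$. Define
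$$N(x,y)=-\chi\,\beta^2\int_0^1(1-\tau)\,\al''\big(\vartheta(x)+\tau\beta\big)\,d\tau .$$
Since $|\psi-\vp|\le2\pi/3$ for $\vp,\psi\in\K$, the identity \eqref{N1} is Taylor's formula. On the support of $\chi$, both $\beta$ and $(\partial_x+\partial_y)\beta=\na\vartheta(y)-\na\vartheta(x)$ are $O(|x-y|_*)$. Hence
$$|N|+|(\partial_x+\partial_y)N|\le C|x-y|_*^2,\qquad|\partial_yN|\le C|x-y|_* .$$
Now \eqref{N2} follows from the chain rule $\na(N(u_1,u_2))=(\partial_x+\partial_y)N\,\na u_1+\partial_yN\,\na V$. \qed

\subsection{Reflection of the Hopf-differential}\label{app:reflect}

On $Z=Z_\ell$, write $z=s+\ii\theta$, $\Phi=q\,dz^2$ and $X=X^s+\ii X^\theta$. A direct computation gives
\begin{equation}\label{A1}
\frac14\int_Z\langle\Rea\Phi,L_Xg_\ell\rangle\,dv_{g_\ell}=\Rea\int_Zq\,\dbar X .
\end{equation}
Extend $q\in L^1(Z)$ to the torus $\mathbb T=(\R/4Y\Z)\times S^1$ by $q(2Y-s,\theta)=\overline{q(s,\theta)}$. For $X\in C^\infty(\mathbb T,\C)$ put $X^*(s,\theta)=-\overline{X(2Y-s,\theta)}$. Then $X+X^*$ is tangential to $\partial Z$, and $\dbar X^*(s,\theta)=\overline{(\dbar X)(2Y-s,\theta)}$. Therefore
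\begin{equation}\label{A2}
\Rea\int_{\mathbb T}q\,\dbar X=\Rea\int_Zq\,\dbar(X+X^*).
\end{equation}
Applied to $X$ and $\ii X$, this expresses the distribution $\dbar q$ on $\mathbb T$ through the values of \eqref{A1} on tangential fields. In particular, $q$ is holomorphic on $\mathbb T$ if all these values vanish.

\end{document}
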